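\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newfont{\cyrr}{wncyr10}
\def\Sh{\mbox{\cyrr Sh}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\Zp{\Z_p}
\def\Qp{\Q_p}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\K{\mathcal{K}}
\def\T{\mathbb{T}}
\def\V{\mathbb{V}}
\def\bc{\mathbf{c}}
\def\n{\mathfrak{n}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathrm{RHom}}
\def\Ext{\mathrm{Ext}}
\def\End{\mathrm{End}}
\def\Ind{\mathrm{Ind}}
\def\Sel{\mathrm{Sel}}
\def\Fr{\mathrm{Fr}}
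\def\rk{\operatorname{rank}}
\def\pf{\operatorname{pf}}
\def\Pf{\operatorname{Pf}}
\def\adj{\operatorname{adj}}
\def\ord{\operatorname{ord}}
\def\pair#1#2{\langle#1,#2\rangle}

\title{Finding Euler systems in large Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Euler systems for elliptic curves over dihedral extensions of
arbitrary number fields.

Let $E$ be an elliptic curve over $k$, let $K/k$ be quadratic with
$\End_K(E)=\Z$, and let $p$ be an odd prime. Mazur and Rubin proved that odd
$p$-Selmer rank over $K$ forces Selmer rank at least $[F:K]$ over suitable
dihedral $p$-extensions $F$, and asked whether these Selmer groups contain an
Euler system. We prove that they do if no bad prime and no supersingular prime
above $p$ may ramify. Both odd parity and the condition at $p$ are necessary.
When $E[p]$ is absolutely irreducible and certain inert primes are kept
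unramified, the Euler systems form a free module of rank one over the Iwasawa
algebra. We also show that the bound $[F:K]$ is attained up to a bounded error.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over a number field $k$, let $K$ be a quadratic
extension of $k$, and let $p$ be an odd prime. Call an abelian extension $F/K$
{\em dihedral} if $F/k$ is Galois with group $\Gal(F/K)\rtimes\{\pm1\}$, where
$-1$ acts by inversion. Put $\cS(F):=\varprojlim\Sel_{p^n}(E/F)$.

The main theorem of Mazur and Rubin (\cite{MR} Theorem 7.2) says that if
$\rk_{\Zp}\cS(K)$ is odd, then $\rk_{\Zp}\cS(F)\ge[F:K]$ for every finite
dihedral $p$-extension $F/K$ satisfying certain conditions at the ramified
primes. Their proof treats one character at a time, and gives no relation
between the classes over different fields. For imaginary quadratic $K$ such
relations come from Heegner points, and the introduction of \cite{MR} asks
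whether there is an Euler system in general. In this paper we strengthen the
conclusion of their theorem by producing one.

Fix a finite set $\Sigma$ of primes of $k$ containing those where $E$ has bad
reduction. Let $\K$ be the maximal dihedral $p$-extension of $K$ unramified
above $\Sigma$, and $\Gamma:=\Gal(\K/K)$. For $F\subset\K$ finite over $K$, let
$Q_F$ be the set of primes $v\nmid p$ of $k$ that ramify in $F/K$. For each $v$
fix a prime $w$ of $K$ above it, with Frobenius $\sigma_v$, and for good $v$ put
$$
P_v:=1-a_v\sigma_v^{-1}+q_v\sigma_v^{-2},
$$
where $X^2-a_vX+q_v$ is the Frobenius polynomial of $E$ at $v$. An {\em Euler
system} for $\K$ is a family $\bc$ of classes $c_F\in\cS(F)$ such that
$$
N_{F'/F}\,c_{F'}=\Bigl(\prod_{v\in Q_{F'}\setminus Q_F}P_v\Bigr)c_F
\qquad\text{whenever $F\subset F'$}.
$$
It is {\em trivial} if every $c_F$ is torsion. These are the relations satisfied
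by Heegner points, up to units and the standard change of Euler factors
(\cite{Ru} \S9.6). Integrality is the point of the definition, since over $\Qp$
the relations can be solved separately for each character.

We assume throughout that $\End_K(E)=\Z$. This is automatic when
$\rk_{\Zp}\cS(K)$ is odd \cite{Ce}. Our first result (Theorems \ref{main} and
\ref{ss}) is the following.

\begin{introthm}\label{A}
There is a nontrivial Euler system for $\K$ if and only if $\rk_{\Zp}\cS(K)$ is
odd and $\Sigma$ contains every prime above $p$ of supersingular reduction.

In that case there is an Euler system $\bc$, with zero annihilator in
$\Zp[[\Gamma]]$, such that $c_F$ has a nonzero $\chi$-component exactly when the
character $\chi$ has multiplicity one in $\cS(F)\otimes\bar\Q_p$. No Euler system
has a nonzero component at any other character.
\end{introthm}

Nothing is assumed here about the infinite places, the Galois module $E[p]$, or
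the Tamagawa numbers. With one hypothesis on $E[p]$ we can find all Euler systems
(Theorem \ref{free}). Let $\K_0$ be the largest extension of $K$ in $\K$
unramified at the good primes $v\nmid p$ that are inert in $K/k$ and satisfy
$p\mid a_v$.

\begin{introthm}\label{B}
Suppose that the equivalent conditions of Theorem \ref{A} hold, and that $E[p]$
is an absolutely irreducible $G_K$-module. Then the Euler systems for $\K_0$ form
a free $\Zp[[\Gal(\K_0/K)]]$-module of rank one, generated by $\bc$.
\end{introthm}

The same method shows that the lower bound of \cite{MR} is sharp up to a
constant (Theorem \ref{sharp}).

\begin{introthm}\label{C}
Let $D/K$ be any finite dihedral extension, and let $d$ be the number of
characters with odd multiplicity in $\cS(D)\otimes\bar\Q_p$. There is a constant
$C$ such that for every $n$ some dihedral extension $F\supset D$ with $[F:D]=p^n$
satisfies
$$
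dp^n\le\rk_{\Zp}\cS(F)\le dp^n+C.
$$
\end{introthm}

If $D$ satisfies the hypotheses of \cite{MR} Theorem 7.2, then $dp^n=[F:K]$. That
theorem also allows some ramification at $\Sigma$. To cover this we prove our
results for the twist of $E$ by an arbitrary dihedral character.

If the $p$-parts of the Shafarevich--Tate groups are finite, then $\bc$ can be
chosen to consist of rational points $c_F\in E(F)$ (Corollary \ref{points}).
This finiteness has been announced by OpenAI, as reported in \cite{Ge}. Theorems
\ref{A}, \ref{B} and \ref{C} do not use it.

The parity results of \cite{MR} have been extended by T.~and V.~Dokchitser
\cite{DD}, Nekov\'a\v r \cite{N2}, and Burungale, Kobayashi, Nakamura and Ota
\cite{BKNO}. For imaginary quadratic $K$ under the Heegner hypothesis, the
existence of an Euler system is classical, and a rank formula like that of Theorem
\ref{C} holds in the anticyclotomic $\Zp$-extension for good ordinary $p$, by work
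of Cornut and Vatsal \cite{Co,V}. Burns and Sano \cite{BS} construct Euler systems
algebraically from determinants of Galois cohomology; see also \cite{BB}, and
\cite{Ri} for a freeness theorem for Euler systems of a suitable rank. The systems
of \cite{BS} take values in exterior powers of cohomology with no condition at
$p$. Ours lie in the Selmer group, and come from a square root of the determinant.

\subsection*{Outline of the proofs}
In \S\ref{sc} we describe $\cS(F)$, up to finite index, as the kernel of an
alternating matrix over $\Zp[\Gal(F/K)]$. This uses Nekov\'a\v r's Selmer
complexes \cite{N1}, in the spirit of \cite{MR2}. If the matrix has odd size, its
kernel contains the vector of its submaximal Pfaffians. In \S\ref{con} we show
that these vectors satisfy the norm relations. The linear algebra is in Appendix
\ref{app}.

We must then show that the Pfaffians are not all zero, and that every Euler system
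is a multiple of them. In \S\ref{fr} we pass to a limit over tamely ramified
characters and obtain a matrix over a power series ring. Ultrafilters are used in
a similar way by Sweeting \cite{Sw}, and tame towers by Kriz and Nordentoft
\cite{KN}. In \S\ref{var} we add variables until the Pfaffians have no common
factor, so that they generate the kernel. Each new variable obstructs a given
Selmer class to first order. An obstruction of this kind, given by the value at a
limiting Frobenius element of a cochain bounding a cup product, appears in
\cite{OA} (see \cite{BT} \S1.2.2) for the trivial character of an imaginary
quadratic field. We need it at generic characters, and also in characteristic $p$.
The theorems are deduced in \S\ref{mt}, and \S\ref{sp} treats some special cases.

\subsection*{Limitations}
Theorem \ref{B} is false in general with $\K$ in place of $\K_0$ (Proposition
\ref{notfree}). We do not determine the full module of Euler systems for $\K$, or
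for $\K_0$ when $E[p]$ is not absolutely irreducible. Our construction determines
$\bc$ at best up to a unit, and does not relate it to $L$-values.

\subsection*{Notation}
We write $G_v$ for a decomposition group of $k$ at $v$, chosen to lie over $w$, and
$G_S$ for the Galois group of the maximal extension of $k$ unramified outside $S$
and $\infty$. Frobenius elements are arithmetic, and cochains on Galois groups are
continuous. The quadratic character of $K/k$ is $\delta$. Tensor products of
complexes are derived.

\numberwithin{equation}{section}

\section{Self-dual Selmer complexes}\label{sc}

Except in Theorem \ref{ss}, we assume from now on that $\Sigma$ contains the
supersingular primes above $p$. By \cite{MR} Lemma 6.5, a prime that does not split
in $K/k$ and is unramified in $\K/K$ splits completely in $\K/K$, and this applies
to every $v\nmid p$ ramified in $K/k$. We add the latter primes to $\Sigma$. Call
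$v$ {\em tame} if $v\notin\Sigma$, $v\nmid p$, and either $v$ splits in $K/k$ or
$q_v\equiv-1\pmod p$. Every prime in $Q_F$ is tame, because the inertia group in
$\Gamma$ at an inert $v\nmid p$ has order dividing $q_v+1$.

Fix a finite dihedral extension $D/K$ unramified outside $\Sigma$, and a character
$\eta:\Gal(D/K)\to\cO^\times$, where $\cO$ is the ring of integers of a finite
extension of $\Qp$. Theorems \ref{A} and \ref{B} are the case $\eta=1$, $\cO=\Zp$.

Let $R$ be a reduced local $\cO$-algebra, finite and free over $\cO$, with residue
field $\F$, and let $\chi:\Gamma\to R^\times$ be a character of finite order. Put
$$
\T=\T_\chi:=T_pE\otimes\Ind_K^k(\eta\chi).
$$
Over $K$ this is $W\oplus W^*$, where $W=T_pE\otimes\eta\chi$ and
$W^*=T_pE\otimes(\eta\chi)^{-1}$. The induced representation is orthogonal, so the
Weil pairing gives a perfect alternating $G_k$-equivariant pairing
$\T\times\T\to R(1)$, with $W$ and $W^*$ isotropic. Let $J:\T\to\T(\delta)$ be the
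equivariant map that is $1$ on $W$ and $-1$ on $W^*$.

Write $H^1_f$ for the Bloch--Kato groups, taken to contain all torsion classes. If
$R$ is a domain put $r(\chi):=\rk_RH^1_f(k,\T_\chi)$. For $R=\cO[\Gal(F/K)]$ let
$\chi_F(\gamma):=\gamma^{-1}$. When $\eta=1$, Shapiro's Lemma identifies
$H^1_f(k,\T_{\chi_F})$ with $\cS(F)$, and norm maps with the maps induced by
projections of group rings. For general $\eta$ we define Euler systems as before,
with $c_F\in H^1_f(k,\T_{\chi_F})$ and with the Euler factors $P_v(\chi_F)$, where
$$
P_v(\chi):=1-a_v\,\eta\chi(\Fr_w)+q_v\,\eta\chi(\Fr_w)^2 .
$$
By Hasse's theorem $P_v(\chi)$ is not a zero-divisor. If $F$ is the field cut out by
$\chi$, put $Q_\chi:=Q_F$, and let $c(\chi)\in H^1_f(k,\T_\chi)$ be the image of
$c_F$. For a homomorphism $\phi:R\to R'$ the norm relations give
\begin{equation}\label{rel}
\phi(c(\chi))=\prod_{v\in Q_\chi\setminus Q_{\phi\chi}}P_v(\phi\chi)\cdot c(\phi\chi).
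\end{equation}

If the residual representation of $T_pE\otimes\eta$ has no $G_K$-invariants, let
$Q_0$ be empty. Otherwise let $Q_0:=\{v_0\}$ for some split tame prime $v_0$. Let
$Q\supset Q_\chi\cup Q_0$ be a finite set of tame primes, and $S$ a finite set
containing $\Sigma$, $Q$, and the primes above $p$.

We will need duality at the level of cochains. The group $H^3_c(G_S,\Zp(1))=\Zp$
sits inside the module of compactly supported $3$-cochains modulo coboundaries, with
torsion-free quotient. Since $\Ext^1_{\Zp}(\,\cdot\,,\Zp)$ vanishes on torsion-free
modules, it is a direct summand. So there are functionals $t$ on $C^3(G_S,\Zp(1))$
and $t_v$ on $C^2(G_v,\Zp(1))$, for $v\in S$, such that $t_v$ is the local invariant
on cocycles and $t(dx)=\sum_vt_v(x)$. Extend them $R$-linearly. In this section,
replace the cup product on cochains with values in $\T$ by the functorially homotopic
product $\frac12(x\cup y-(-1)^{|x||y|}y\cup x)$. Put $B_v:=C^\bullet(G_v,\T)$ and
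$$
\beta_v(x,y):=t_v(x\cup y),\qquad\beta:=\textstyle\sum_v\beta_v,\qquad
\nu(a,a'):=t(a\cup a').
$$
Then $\nu$ is a null-homotopy of the pullback of $\beta$ to global cochains.

\begin{defn}\label{loc}
For $v\in S$ we define a complex $U_v\to B_v$ and a skew-symmetric null-homotopy
$\nu_v$ of the pullback of $\beta_v$. We take $\nu_v=0$ except in case (b).

(a) If $v\in\Sigma$ does not split, then $\T_\chi=\T_1\otimes_\cO R$ as
$G_v$-modules. Let $U_v:=[\T_1\to Z^1_f]\otimes R$, in degrees $0$ and $1$, where
$Z^1_f$ is the free $\cO$-module of cocycles with class in $H^1_f(k_v,\T_1)$.

(b) Suppose $v\in\Sigma$ splits. Let $E_\eta$ be the abelian variety over $K$
obtained by twisting $E$ by $\Z[\eta]$. For $\chi=\chi_F$, let
$H^1_0\subset H^1_f(K_w,W)$ be generated by the points of $E_\eta(F\otimes_KK_w)$ in
the identity component of the N\'eron model. As $F/K$ is unramified at $w$, Lang's
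theorem shows that $H^1_0$ is cohomologically trivial. The module $Z^1_0$ of cocycles
with class in $H^1_0$ is a torsion-free extension of $H^1_0$ by $W$, so it is
$R$-free, and $U':=[W\to Z^1_0]$ commutes with projection to smaller group rings.
Define $U'$ for general $\chi$ by base change. Let $U''$ be the mapping fiber of the
map $C^\bullet(G_v,W^*)\to\Hom(U',R)[-2]$ given by $\beta_v$. Put
$U_v:=U'\oplus U''$, with the tautological null-homotopy.

(c) If $v\in Q$, or if $v\mid p$ and $v\notin\Sigma$, let $U_v:=C^\bullet(G_v,Y_v)$,
with $Y_v$ as follows. For $v\mid p$, $Y_v:=T_p\hat E\otimes\Ind(\eta\chi)$, where
$\hat E$ is the formal group. For split $v\in Q$, $Y_v:=W^*$. For inert $v\in Q$ with
$p\mid a_v$, the eigenvalues of $\Fr_v$ on $T_pE$ are congruent to $1$ and $-1$, and
$Y_v:=T^-\otimes\Ind(\eta\chi)$ with $T^-$ the second eigenline. For inert $v\in Q$
with $p\nmid a_v$, the complex $B_v$ is acyclic and $Y_v:=0$.

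(d) For the remaining $v$, let $U_v:=[\T\to Z^1_{\mathrm{ur}}]$, where
$Z^1_{\mathrm{ur}}$ consists of the unramified cocycles.
\end{defn}

Each $U_v$ is perfect of amplitude $[0,2]$, commutes with base change, and depends
only on the restriction of $\chi$ to $G_{K_w}$. If $v$ splits it is stable under $J$.
By Tate's local duality, $\beta_v$ and $\nu_v$ induce an isomorphism
\begin{equation}\label{lag}
U_v^-:=\mathrm{Cone}(U_v\to B_v)\cong\RHom_R(U_v,R)[-2].
\end{equation}
After inverting $p$, the image of $H^1(U_v)$ is $H^1_f(k_v,\T)$; for ordinary
$v\mid p$ see \cite{CG}.

\begin{lem}\label{h2}
The module $H^2(U_v)$ is finite. It vanishes in cases (a) and (d). In case (b) it is
killed by $m$ and by $\chi(\Fr_w)^m-1$, for some $m\ge1$ independent of $\chi$. In
case (c) it is the module of coinvariants $Y_v(-1)_{G_v}$.
\end{lem}

\begin{proof}
Case (c) is local duality. In case (b) we may assume $\chi=\chi_F$. Then $U''$ is dual
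to $C^\bullet(G_v,W)/U'$, so $H^2(U'')$ is the Pontrjagin dual of $H^1_f/H^1_0$. Choose
$m$ so that $m$ and $\Fr_w^m-1$ kill the geometric component group of $E_\eta$.
\end{proof}

The Selmer complex $C=C(\chi,Q)$ is given by
$$
C^n:=C^n(G_S,\T)\oplus\bigoplus_vU_v^n\oplus\bigoplus_vB_v^{n-1},\qquad
d(a,u,b):=(da,\,du,\,a-u-db),
$$
where we suppress the maps to $\bigoplus B_v$. Up to quasi-isomorphism it does not
depend on $S$ (\cite{N1} \S7.8). For elements of degrees $n$ and $3-n$ put
\begin{multline}\label{pairing}
\pair{(a,u,b)}{(a',u',b')}:=\nu(a,a')-\textstyle\sum_v\nu_v(u,u')\\
-\tfrac12\beta(b,a'+u')-\tfrac{(-1)^n}2\beta(a+u,b').
\end{multline}

\begin{prop}\label{complex}
\begin{enumerate}
\item With this pairing, $C$ is a self-dual square complex in the sense of Appendix
\ref{app}, compatibly with base change in $R$.
\item $H^1(C)$ is a submodule of $H^1_f(k,\T)$.
\item If $e\in R$ kills every $H^2(U_v)$, then $eH^1_f(k,\T)\subset H^1(C)$, and for
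every finite $R$-algebra $A$ the kernel of $H^1(C\otimes A)\to H^1(k,\T\otimes A)$ is
killed by $e$.
\end{enumerate}
\end{prop}

\begin{proof}
Substitution shows that \eqref{pairing} is skew-symmetric and compatible with $d$. It
is the cup product of \cite{N1} \S6.3, and it is a duality by \eqref{lag},
Poitou--Tate duality and the Five Lemma (\cite{N1} Theorem 6.3.4). By \eqref{lag} we
have $H^{-1}(U_v^-\otimes\F)=0$, so $H^0(C\otimes\F)\subset H^0(k,\T\otimes\F)$. If
the latter group is nonzero, the condition at $v_0$ forces $H^0(C\otimes\F)$ into
$W^*\otimes\F$, which contains no nonzero $G_k$-invariant vector. So
$H^0(C\otimes\F)=0$, and by duality the perfect complex $C$ has amplitude $[1,2]$ and
Euler characteristic zero. This is (i).

For the rest use the exact sequence
$$
\textstyle\bigoplus_vH^0(U_v^-)\to H^1(C)\to H^1(G_S,\T)\to\bigoplus_vH^1(U_v^-)
$$
and its analogue over $A$. By \eqref{lag}, $H^0(U_v^-\otimes A)=\Hom_R(H^2(U_v),A)$,
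which vanishes for $A=R$, and the torsion submodule of $H^1(U_v^-)$ is
$\Ext^1_R(H^2(U_v),R)$. Classes in $H^1_f(k,\T)$ have torsion image in $H^1(U_v^-)$,
so (ii) and (iii) follow.
\end{proof}

\section{Construction of the Euler system}\label{con}

Put $C(\chi):=C(\chi,Q_\chi\cup Q_0)$. Appendix \ref{app} represents a self-dual
square complex $C$ by an alternating matrix $M$, and defines the cyclic module
$\cP(C)=R\pf(M)\subset H^1(C)$. The size of $M$ has the same parity as the corank of
each of its specializations. Applying this to $C(\chi_F)$ gives
\begin{equation}\label{parity}
r(\chi)\equiv r(1)\pmod2\qquad\text{for every $\chi$},
\end{equation}
which recovers the theorem of Mazur and Rubin for subfields of $\K$.

\begin{lem}\label{euler}
If $v\in S\setminus Q$ is tame, then
$\cP(C(\chi,Q\cup\{v\}))=P_v(\chi)\,\cP(C(\chi,Q))$ in $H^1(k,\T)$.
\end{lem}

\begin{proof}
Let $U$ and $\tilde U$ be the subcomplexes of $B_v$ given by (d) and (c). Both Selmer
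complexes lie in the one formed with $B_v$ at $v$. Their intersection $C_0$ and sum
$C_1$ are formed with $U\cap\tilde U$ and $U+\tilde U$. These two conditions are
orthogonal on cochains and are exact complements under local duality. As in
Proposition \ref{complex}, it follows that $C_0$ and $C_1$ are square complexes in
duality under \eqref{pairing}, and that $H^1(C_1)\subset H^1(k,\T)$.

The quotient $C(\chi,Q)/C_0$ is the complex $\Fr_v-1:\T/Y_v\to\T/Y_v$. For split $v$
its determinant is $P_v(\chi)$. For inert $v$ we have $P_v(\chi)=1-a_v+q_v$. If
$p\mid a_v$, the determinant is $1-\alpha^2$, where $\alpha$ is the eigenvalue of
$\Fr_v$ congruent to $1$, and this is a unit times $P_v(\chi)$. If $p\nmid a_v$, both
are units. Now apply Proposition \ref{surgery}.
\end{proof}

Call an element of $H^1(C(\chi))$ {\em Pfaffian} if it corresponds to $\pf(M)$ under
some isomorphism, in the derived category, between $C(\chi)$ and a minimal complex
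given by an alternating matrix $M$. The set of Pfaffian elements is independent of
$S$, stable under units and base change, and contains the generators of
$\cP(C(\chi))$. It is compact, since the pairs consisting of $M$ and an isomorphism
with a fixed minimal model form a closed subset of
$\mathrm{M}_s(R)\times\mathrm{GL}_s(R)^2$.

\begin{prop}\label{exist}
There are Pfaffian elements $b_F\in H^1(C(\chi_F))$ that satisfy the norm relations
with the Euler factor at $Q_0$ omitted.
\end{prop}

\begin{proof}
By compactness it is enough to treat the subfields $L$ of a single $F$. Fix
$S\supset Q_F$, and let $b_F$ generate $\cP(C(\chi_F))$. Then $N_{F/L}b_F$ generates
$\cP(C(\chi_L,Q_F\cup Q_0))$. By Lemma \ref{euler} it equals $\prod P_v\cdot b_L$,
with the product over $Q_F\setminus(Q_L\cup Q_0)$, for a generator $b_L$ of
$\cP(C(\chi_L))$. For $L\subset L'$, Lemma \ref{euler} also puts $N_{L'/L}b_{L'}$ in the
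torsion-free module $\cP(C(\chi_L))$. The relation between $b_{L'}$ and $b_L$ follows
by cancelling Euler factors.
\end{proof}

\begin{defn}\label{cdef}
Put $c_F:=b_F$, unless $Q_0=\{v_0\}\subset Q_F$. In that case put $c_F:=P_{v_0}b_F$,
where $P_{v_0}$ is formed with a fixed lift of Frobenius. Then $\bc=(c_F)$ is an Euler
system.
\end{defn}

Over a field, $\pf(M)\ne0$ exactly when $M$ has corank one. So $c(\chi)$ is nontorsion
exactly when $r(\chi)=1$. We do not yet know that this ever happens.

\section{Limits of tame characters}\label{fr}

Fix a finite extension $F_0$ of $K$ in $\K$. Let $S_0$ consist of $\Sigma$, $Q_0$,
$Q_{F_0}$, and the primes above $p$. We work in one of two settings:
\begin{itemize}
\item[(I)] no further hypothesis;
\item[(II)] $E[p]$ is absolutely irreducible over $K$, and $F_0\subset\K_0$.
\end{itemize}
In setting (II), $Q_0$ is empty. Fix a nonprincipal ultrafilter on the positive
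integers $N$. Limits are taken along it, and ``most $N$'' means all $N$ in some member
of it. Every sequence in a compact Hausdorff space has a limit.

\begin{lem}\label{g}
The $G_K$-module $T_pE\otimes\Qp$ is absolutely irreducible. There is an element $g$ of
the closed commutator subgroup $G_K'$ whose eigenvalues on $T_pE$ are not roots of
unity. In setting (II) we can also arrange that $\Pi:=\det(1-g\mid T_pE)$ is a unit.
\end{lem}

\begin{proof}
Since $\End_K(E)=\Z$, the image of $G_K$ is either open in $\mathrm{GL}_2(\Zp)$, or open
in the normalizer of a Cartan subgroup and not contained in that subgroup \cite{Se}.
This gives irreducibility, and shows that the image of $G_K'$ is open in
$\mathrm{SL}_2(\Zp)$ or in a one-dimensional torus. So the elements with the required
eigenvalues are dense in it. In setting (II), $G_K'$ cannot act on $E[p]$ through a
$p$-group, for it would then act trivially. Hence the open condition $p\nmid\Pi$ can be
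met.
\end{proof}

Fix such a $g$. We identify $H^1(k,\Z/p^N(\delta))$ with the group of homomorphisms
$G_K\to\Z/p^N$ that cut out dihedral extensions, and fix a generator of $\mu_{p^N}$. If
$v\nmid p$ splits completely in $K(\mu_{p^N})$, let $\iota_v$ be an element of inertia
such that the local pairing of $\psi$ with an unramified class $\kappa$ is
$\psi(\iota_v)\kappa(\Fr_v)$.

\begin{lem}\label{cheb}
Let $S\supset S_0$ be finite, let $\psi_v\in H^1(k_v,\Z/p^N(\delta))$ for $v\in S$, and
let $K'/k$ be a finite Galois extension.
\begin{enumerate}
\item There is an $h\in G_{K(\mu_{p^N})}$ such that
$\kappa(h)=\sum_{v\in S}\pair{\psi_v}{\kappa}_v$ for all
$\kappa\in H^1(G_S,\mu_{p^N}(\delta))$.
\item For any such $h$ and any $g_1\in G_{K(\mu_{p^N})}$, there are primes
$v_1,v_2\notin S$ with Frobenius elements $g_1$ and $g_1h$ on $K'K(\mu_{p^N})$, and a
class $\psi\in H^1(G_{S\cup\{v_1,v_2\}},\Z/p^N(\delta))$ with components $\psi_v$ at
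$S$, such that $\psi(\iota_{v_1})=1$ and $\psi(\iota_{v_2})=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
As $p$ is odd, the finite group of classes $\kappa$ restricts injectively to
$K(\mu_{p^N})$, so every functional on it is evaluation at some $h$. For (ii), enlarge
$K'$ to split all $\kappa$, and choose $v_1\ne v_2$ by the Chebotarev theorem. The
prescribed data pair with $\kappa$ to give
$\sum_{v\in S}\pair{\psi_v}\kappa_v+\kappa(g_1)-\kappa(g_1h)=0$. So $\psi$ exists by
Poitou--Tate duality.
\end{proof}

We call $v_1$ and $v_2$ the {\em auxiliary primes} of $\psi$.

\begin{lem}\label{first}
Given $\psi_v\in H^1(k_v,\Zp(\delta))$ for $v\in S_0$, there are classes $\psi_N$ as in
Lemma \ref{cheb}, with $S=S_0$ and components $\psi_v\bmod p^N$, such that the limits in
$\mathrm{Aut}(T_pE)$ of the two auxiliary Frobenius elements have no root of unity as an
eigenvalue.
\end{lem}

\begin{proof}
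Take $h_N$ from Lemma \ref{cheb}(i) and replace it by its pro-$p$ part. Its limit $h$ in
$\mathrm{SL}_2(\Zp)$ has trace congruent to $2$, hence nonzero. So the trace of $g^ah$
takes infinitely many values for $a\ge1$, and for some $a$ the eigenvalues of $g^ah$ are
not roots of unity. Take $g_1=g^a$ and $K'=k(E[p^N])$.
\end{proof}

\begin{defn}\label{frame}
A {\em frame} of length $r\ge2$ consists of homomorphisms
$\psi_{i,N}:\Gamma\to\Z/p^N$, for $1\le i\le r$ and most $N$, of the following kind.

The $\psi_{1,N}$ come from Lemma \ref{first}. In setting (I) all $\psi_v$ are zero. In
setting (II), $\psi_v$ maps the inertia group of $K_w$ onto $\Zp$ if $v\mid p$ and
$v\notin\Sigma$, is unramified with $\psi_v(\Fr_w)=1$ if $v\in\Sigma\cup Q_{F_0}$
splits, and is zero otherwise.

For $i\ge2$, $\psi_{i,N}$ comes from Lemma \ref{cheb} with all $\psi_v=0$, with
$g_1=g$, and with $h\in G_K'$ acting trivially on $T_pE$ (for example $h=1$). We require
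that $S$ contain the earlier auxiliary primes, and that $K'$ contain $DF_0(E[p^N])$ and
the fields cut out by the $\psi_{j,N}$ with $j<i$.
\end{defn}

Fix a frame and a character $\chi_0:\Gal(F_0/K)\to R_0^\times$, with $R_0$ as in
\S\ref{sc}. From now on $R:=R_0[[X_1,\dots,X_r]]$. Let $R_N$ be its quotient by all
$(1+X_i)^{p^N}-1$, and put
$$
\chi_N:=\chi_0\prod_i(1+X_i)^{\psi_{i,N}}:\Gamma\to R_N^\times .
$$
By Proposition \ref{exist} we may identify $C(\chi_N)$ with the minimal complex of an
alternating matrix $M_N$, so that $b(\chi_N)=\pf(M_N)$. The size of $M_N$ is
$\dim H^1(C(\chi_N)\otimes\F)$. This is bounded because $|Q_{\chi_N}|$ is bounded, so it
has a constant value $s\equiv r(1)\pmod 2$ for most $N$. Lifting entries to $R$, define
$$
M:=\lim M_N,\qquad\cC:=[R^s\xrightarrow{M}R^s],\qquad y:=\pf(M).
$$
If $R\to A$ is a continuous map to a finite ring, then $\cC\otimes A=C(\chi_N)\otimes A$
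for most $N$. Any sequence $x_N\in H^1(C(\chi_N))$ has a limit in $H^1(\cC)=\ker M$.

\begin{lem}\label{compare}
Let $\phi:R\to\bar R$ be induced by a change of the ring $R_0$, or by setting the last
few (possibly all) variables equal to $0$. Mark the objects over $\bar R$ with a bar,
and let $P:=\lim\prod P_v(\bar\chi_N)$, with the product over
$Q_{\chi_N}\setminus(Q_{\bar\chi_N}\cup Q_0)$. There is a homotopy equivalence
$$
(\cC\otimes\bar R)[1/P]\simeq\bar\cC[1/P]
$$
that takes $\phi(\lim x_N)$ to $\lim\bar x_N$ whenever $\phi(x_N)=\bar x_N$ in Galois
cohomology. In particular it takes $\phi(y)$ to $P\bar y$.
\end{lem}

\begin{proof}
As in Lemma \ref{euler}, both $C(\chi_N)\otimes\bar R_N$ and $C(\bar\chi_N)$ map to the
square complex $C_{1,N}$ formed with the sums of their local conditions, and
$H^1(C_{1,N})$ injects into Galois cohomology. Each cone is given by a square matrix of
bounded size whose determinant is a unit times $\prod P_v(\bar\chi_N)$. Represent the
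maps on minimal models and take limits.
\end{proof}

The element $P$ is never a zero-divisor. If one variable $X_i$ with $i\ge2$ is removed,
then $P=\Pi^2$.

\begin{lem}\label{control}
Let $H_N:=\bigoplus_vH^2(U_v)$, formed for $C(\chi_N)$.
\begin{enumerate}
\item If $R_0$ is a discrete valuation ring, a fixed power of $p$ kills $H_N$ for most
$N$.
\item In setting (II), the $H_N$ are killed by a fixed $e\in R$ with nonzero image in
$\F[[X_1,\dots,X_r]]$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma \ref{h2}. In case (c), $H^2(U_v)$ is killed by $\chi_N(\sigma)-1$ for
$\sigma$ in the inertia group of $K_w$. It is also killed by
$\det(1-\gamma\mid Y_v(-1))=f_v(\chi_N(\gamma))$ for each Frobenius lift
$\gamma\in G_{K_w}$. Here $f_v$ is a Laurent polynomial with nonzero reduction, and no
root of unity is a zero of $f_v$.

For (i), use $m$ in case (b), and $\chi_0(\sigma)-1$ if $v\in Q_{\chi_0}$. At every other
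prime of type (c) we can choose $\gamma$ in the kernel of all the $\psi_{i,N}$. Then
$f_v(\chi_0(\gamma))$ is a nonzero constant or, at auxiliary primes, has a nonzero
limit.

For (ii), multiply together the following elements: the $X_i$, for the auxiliary primes;
$\chi_0(\sigma)(1+X_1)-1$ with $\psi_v(\sigma)=1$, for $v\mid p$ outside $\Sigma$;
$f_v(\chi_0(\gamma)(1+X_1))$, for split $v\in Q_{\chi_0}$; and
$\chi_0(\Fr_w)^m(1+X_1)^m-1$ in case (b). At inert $v\in Q_{\chi_0}$ we have $Y_v=0$.
\end{proof}

\section{Lowering the Selmer rank}\label{var}

In this section $R_0$ is a discrete valuation ring, so $R$ is a regular local ring. A
{\em good point} is a continuous homomorphism $z:R\to\cO_\Omega$, with $\Omega$ a local
field, such that some $z(X_i)$ is nonzero, and such that either $z(p)\ne0$, or we are in
setting (II) and $z(e)\ne0$. Then $z(\Pi)\ne0$, and $T_pE\otimes\Omega$ is absolutely
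irreducible over $K$.

If the frame is extended by one variable, we mark the new objects with a prime. By Lemma
\ref{compare} we may identify $H^1(\cC\otimes_z\Omega)$ with $H^1(\cC'\otimes\Omega)$,
where $X_{r+1}\mapsto0$.

\begin{prop}\label{key}
Let $z$ be a good point with $\dim H^1(\cC\otimes_z\Omega)\ge2$, and let $x$ be a nonzero
element of this space. Then the frame can be extended so that $x$ does not lift to
$H^1(\cC'\otimes\Omega[\epsilon])$, where $\epsilon^2=0$ and $X_{r+1}\mapsto\epsilon$.
\end{prop}

\begin{proof}
{\em Step 1: limit cocycles.} Choose $x'$ independent of $x$, and scale both to lie in
$\cO_\Omega^s$. Let $\varpi$ be a uniformizer of $\Omega$. There are quotients $A_N$ of
$\cO_\Omega$, of finite length tending to infinity, such that $p^NA_N=0$, the map
$R\to A_N$ factors through $R_N$, and $M=M_N$ over $A_N$. Then $x$ and $x'$ give classes
in $H^1(C(\chi_N)\otimes A_N)$. Represent their images in Galois cohomology by cocycles
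$x_N,x'_N:G_k\to\T_{\chi_N}\otimes A_N$.

Let $\cG$ be the ultrapower of $G_k$, viewed as an abstract group. Taking limits gives an
action of $\cG$ on $\V:=T_pE\otimes\Omega^2$ and cocycles
$x_\infty,x'_\infty:\cG\to\V$. We claim that their classes are independent. If not, some
nontrivial integral combination $ax_\infty+a'x'_\infty$ is the coboundary of an integral
vector. For each $m$ the same identity holds modulo $\varpi^m$ on all of $G_k$ for most
$N$, since otherwise a sequence of counterexamples would give one in $\cG$. By
Proposition \ref{complex}(iii) and Lemma \ref{control}, a fixed nonzero multiple of
$ax+a'x'$ is then divisible by every $\varpi^m$. This is impossible.

{\em Step 2: a commutator.} Let $\cN_N$ be the subgroup of $G_K$ that acts trivially on
$T_pE$ and is killed by $\eta$ and $\chi_N$. Let $\cN\subset\cG_K\subset\cG$ be the
ultraproducts of the $\cN_N$ and of $G_K$. Choose $i$ with $z(X_i)\ne0$. The inertia
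elements $\iota_{v_1}$ for $\psi_{i,N}$ give a central element of $\cG_K/\cN$. It acts on
the two summands of $\V$ by $(1+z(X_i))^{\pm1}$, and these scalars are distinct and
different from $1$. Hence $\V$ is absolutely irreducible and $H^1(\cG/\cN,\V)=0$. So
$x_\infty$ and $x'_\infty$ remain independent on $\cN$, and therefore the values
$(x_\infty(n),x'_\infty(n))$ for $n\in\cN$ span $\V^2$.

The bilinear form $((a,a'),(b,b'))\mapsto\pair{Jb}{a'}-\pair{Ja}{b'}$ on $\V^2$ is
nonzero. So there are $n_N,n'_N\in\cN_N$ such that
$$
\Delta_N:=\pair{Jx_N(n_N')}{x_N'(n_N)}-\pair{Jx_N(n_N)}{x_N'(n_N')}
$$
has a nonzero limit $\Delta\in\cO_\Omega$. Put $h_N:=n_Nn_N'n_N^{-1}(n_N')^{-1}$.

{\em Step 3: the new variable.} The class $Jx_N\cup x_N'\in H^2(k,A_N(1)(\delta))$ is
locally trivial. At split primes this holds because the local conditions are isotropic and
$J$-stable, and at the other primes the local $H^2$ is zero. By the Hasse principle for
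the Brauer group of $K$, there is a cochain $\omega_N$ with $d\omega_N=Jx_N\cup x_N'$.
Both $x_N$ and $x_N'$ vanish at $h_N$, and this equation gives
\begin{equation}\label{jump}
\omega_N(gh_N)-\omega_N(g)=\omega_N(h_N)=\Delta_N .
\end{equation}
Take $K'$ as in Definition \ref{frame}, and large enough that $x_N$, $x_N'$ and
$\omega_N$ factor through $\Gal(K'/k)$. Let $S$ also contain the primes ramified in $K'$.
Every Kummer class vanishes on $h_N$, which is a commutator in $G_{K(\mu_{p^N})}$. So Lemma
\ref{cheb}, with $\psi_v=0$, $g_1=g$ and $h=h_N$, gives classes $\psi_{r+1,N}$ that extend
the frame.

{\em Step 4: reciprocity.} Suppose that $x$ lifts. Clearing denominators, and using the
complexes $C_{1,N}$ of Lemma \ref{compare}, we find a nonzero $\lambda\in\cO_\Omega$ with
the following property. For every $m$ and most $N$, with $A:=\cO_\Omega/\varpi^m$, the
Galois cohomology class of $\lambda x_N$ over $A$ is the reduction of one that comes from
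$H^1(C(\chi_N')\otimes A[\epsilon])$. Fix such $m$ and $N$, work over $A$, and drop the
subscript $N$.

Let $\psi$ be a cocycle on $G_k$ representing $\psi_{r+1,N}$. Then $\gamma\in G_k$ acts on
the deformed module as $(1+\epsilon\psi(\gamma)J)\gamma$. So the lift is represented by
$\lambda x+\epsilon x_1$ with $dx_1=-\lambda\psi\cup Jx$. It follows that
$$
\xi:=x_1\cup x'-\lambda\,\psi\cup\omega
$$
is a $2$-cocycle with values in $A(1)$. We compute its local invariants. They vanish
outside $S\cup\{v_1,v_2\}$, where all the cochains are unramified.

At $v\in S$ we have $\psi=d\tau$ for some constant $\tau$, and $1+\epsilon\tau J$
trivializes the deformation over $G_v$. Therefore $x_1+\lambda\tau Jx$ is a cocycle
satisfying the local condition. Since $\xi$ is cohomologous to
$(x_1+\lambda\tau Jx)\cup x'$, its invariant is zero.

Put $a:=\Pi(g-1)^{-1}x'(g)$, where $\Pi(g-1)^{-1}$ means the adjugate of $g-1$ on $T_pE$.
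On both $G_{v_1}$ and $G_{v_2}$ we have $\Pi x'=da$. Adding $d(x_1\cup a)$, we see that
$\Pi\xi$ is cohomologous there to $-\lambda\,\psi\cup(\Pi\omega+Jx\cup a)$. The second
factor is an unramified cocycle, so the invariant of $\Pi\xi$ at $v_j$ is
$$
-\lambda\,\psi(\iota_{v_j})\bigl(\Pi\,\omega(\Fr_{v_j})+\pair{Jx(g)}{ga}\bigr).
$$
The invariants sum to zero, so \eqref{jump} gives $\lambda\Pi\Delta_N=0$ in $A$. Hence
$\lambda\Pi\Delta$ is divisible by every $\varpi^m$, a contradiction.
\end{proof}

Let $\n$ be the ideal $(X_1,\dots,X_r)$ in setting (I), and the maximal ideal of $R$ in
setting (II). In both cases $\Pi\notin\n$. Call the frame {\em generic for $\chi_0$} if
either $s$ is even and $\det M\ne0$, or $s$ is odd, $y\ne0$, and the entries of $y$ have no
common prime factor in $\n$. In the second case $y$ generates the kernel of $M$ over
$R_\n$.

\begin{thm}\label{generic}
Every frame has an extension that is generic for $\chi_0$. Every extension of a generic
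frame is generic.
\end{thm}

\begin{proof}
We use the standard fact that if $\mathfrak q$ is a nonmaximal prime of $R$ and
$f\notin\mathfrak q$, then some continuous $z:R\to\cO_\Omega$ kills $\mathfrak q$ but not
$f$.

Suppose that $M$ has corank $n\ge2$ over the fraction field. Choose a good point $z$ where
the corank is $n$, and apply Proposition \ref{key}. Over $\Omega[[X_{r+1}]]$ the matrix
$M'$ has corank $n$ at the closed point, and some vector in the kernel there does not lift.
So its generic corank is less than $n$. Repeating this, we may assume that the corank is at
most one. This settles the even case, because by Lemma \ref{compare} an extension cannot
increase the corank.

Let $s$ be odd, and write $y=fu$, where the entries of $u$ have no common factor. For an
extension by one variable write $y'=f'u'$ likewise, and use a bar for $X_{r+1}=0$. Over
$R[1/\Pi]$, the equivalence of Lemma \ref{compare} takes $\bar y'$ to $\Pi^2y$, and takes
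$\bar u'$ to $ju$ for some $j\in R[1/\Pi]$. Hence
$$
\Pi^2f=j\bar f'.
$$
So $f\notin\n$ implies $f'\notin\n'$, which proves the second assertion.

Suppose that $f$ has a prime factor $\varphi\in\n$. Choose a good point $z$ that kills
$\varphi$, but kills neither $u$ nor any other prime factor of $f$. This is possible because
$r\ge2$, and because $\varphi$ can divide $p$ only in setting (II), where it then does not
divide $e$. As $z(y)=0$, the corank at $z$ is at least $3$. Extend the frame by Proposition
\ref{key} with $x=z(u)$. The vector $u'$ provides a lift of $z(j)x$, so $z(j)=0$. Since $j$
divides $\Pi^2f$, it follows that $\varphi\mid j$. The orders of vanishing therefore satisfy
$$
\ord_{\n'}f'\le\ord_\n\bar f'<\ord_\n f,
$$
and after finitely many steps the frame is generic.
\end{proof}

\section{The main theorems}\label{mt}

Let $\bc$ be the Euler system of Definition \ref{cdef}, for the twist $\eta$. Characters
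$\chi$ without a subscript now take values in $\bar\Q_p$, with coefficient ring the integers
of the field they generate over $\cO$.

\begin{thm}\label{main}
\begin{enumerate}
\item The class $c(\chi)$ is nontorsion if and only if $r(\chi)=1$.
\item If $\bc'$ is any Euler system and $c'(\chi)$ is nontorsion, then $r(\chi)=1$. In
particular, if $r(1)$ is even then every Euler system is trivial.
\item If $r(1)$ is odd, then $\bc$ is nontrivial and has zero annihilator in
$\cO[[\Gamma]]$.
\end{enumerate}
\end{thm}

\begin{proof}
We saw (i) in \S\ref{con}. For the rest, work in setting (I) with a frame that is generic
for $\chi_0=\chi$.

By Proposition \ref{complex}(iii) and Lemma \ref{control}(i), there is an $m$ such that
$p^mc'(\chi)\in H^1(C(\chi))$ and $p^mc'(\chi_N)\in H^1(C(\chi_N))$ for most $N$. Let
$x\in\ker M$ be the limit. By \eqref{rel} and Lemma \ref{compare}, the value $x(0)$ at
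$X_1=\dots=X_r=0$ corresponds to $Pp^mc'(\chi)$, which is nonzero. So $s$ is odd and
$x\in R_\n y$. Hence $y(0)\ne0$, so $b(\chi)\ne0$ and $r(\chi)=1$. With \eqref{parity}, this
proves (ii).

Suppose that $r(1)$ is odd and $\theta\bc=0$. Then $\theta$ kills every $b_F$, so the limit
in $R$ of the images of $\theta$ in $R_N$ kills $y$. This limit is therefore zero, and so is
its constant term, the image of $\theta$ in $R_0$. As $\chi$ is arbitrary, $\theta=0$. In
particular some $c_F$ is nonzero, and it lies in the torsion-free module $H^1(C(\chi_F))$.
\end{proof}

\begin{thm}\label{free}
Suppose that $r(1)$ is odd and $E[p]$ is absolutely irreducible over $K$. Then every Euler
system $\bc'$ for $\K_0$ is $\theta\bc$ for a unique $\theta\in\cO[[\Gal(\K_0/K)]]$.
\end{thm}

\begin{proof}
Auxiliary primes split in $K/k$, so frames factor through $\Gal(\K_0/K)$. Uniqueness
therefore follows as in Theorem \ref{main}(iii).

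Here $c_F=b_F$ and the groups $H^1(k,\T_{\chi_F})$ are torsion-free. By the norm relations,
the closed sets $\{\theta:c'_F=\theta c_F\}$ shrink as $F$ grows. So it suffices to show that
the set belonging to a given $F_0\subset\K_0$ is nonempty.

Work in setting (II), with a frame that is generic for every character $\chi$ of
$\Gal(F_0/K)$. Write $R_\chi,y_\chi$ for the objects attached to $\chi_0=\chi$, and $R,y$
for those attached to $\chi_0=\chi_{F_0}$. Then $R[1/p]=\prod_\chi R_\chi[1/p]$, with one
$\chi$ from each Galois orbit. We also write $\chi$ for the map $R\to R_\chi$.

For $\chi_0=\chi$ and $m$ large, the limit of $p^mc'(\chi_N)$ is $\theta_\chi y_\chi$ with
$\theta_\chi\in R_\chi$, because $y_\chi$ generates the kernel. Put
$\theta:=(p^{-m}\theta_\chi)_\chi\in R[1/p]$. Setting all variables to zero and applying
Lemma \ref{compare} gives $p^mc'(\chi)=\theta_\chi(0)c(\chi)$. By \eqref{rel}, this means that
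$c'_{F_0}=\theta(0)c_{F_0}$. It remains to show that $\theta\in R$.

For $\chi_0=\chi_{F_0}$, take $e$ from Lemma \ref{control}(ii), and let $x\in R^s$ be the
limit of $e\,c'(\chi_N)$. The equivalence of Lemma \ref{compare} for $R\to R_\chi$ takes
$p^m\chi(x)$ to $\chi(e)P\theta_\chi y_\chi$, and $\chi(y)$ to $Py_\chi$. Hence
$$
x=\theta\,ey .
$$
For $\chi=1$, the factor $P$ has nonzero image in $\F[[X_1,\dots,X_r]]$. Indeed, its factors
at split primes are polynomials in $1+X_1$ with constant term $1$, and its factors at inert
primes are units. By genericity $y_1$ also has nonzero image, and hence so does $y$. Thus some
entry of $ey$ has nonzero image in $\F[[X_1,\dots,X_r]]$. That entry is not a zero-divisor on
$R/pR$, which is a successive extension of copies of $\F[[X_1,\dots,X_r]]$. Its product with
$\theta$ lies in $R$, so $\theta\in R$.
\end{proof}

\begin{thm}\label{sharp}
Let $d$ be the number of characters of $\Gal(D/K)$ with odd multiplicity in
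$\cS(D)\otimes\bar\Q_p$. There is a constant $C$ such that for every $n$ some cyclic extension
$L/K$ of degree $p^n$ in $\K$, disjoint from $D$, satisfies
$$
dp^n\le\rk_{\Zp}\cS(DL)\le dp^n+C.
$$
\end{thm}

\begin{proof}
In setting (I), choose one frame that is generic for $\chi_0=1$ and for every character $\eta$
of $\Gal(D/K)$. For each $\eta$ take $\det M$ or a nonzero entry of $y$, according to parity,
and let $f$ be the product of these elements. There are integers $a_1=1,a_2,\dots,a_r$ such
that substituting $(1+X)^{a_i}-1$ for $X_i$ turns $f$ into a nonzero series $f_1(X)$. To see
this, note that only finitely many of the primes $(1+X_1)^a-(1+X_r)$ divide $f$, and use
induction on $r$. By Weierstrass preparation, $f_1(\zeta-1)=0$ for only finitely many $p$-power
roots of unity $\zeta$.

Given $n$, let $L$ be the field cut out by $\psi:=\sum a_i\psi_{i,N}\bmod p^n$. It has degree
$p^n$ and is totally ramified at the auxiliary primes of $\psi_{1,N}$. For most $N$ we have
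$r(\zeta^\psi)\le1$ for every $\eta$ and every $\zeta\in\mu_{p^n}$ with $f_1(\zeta-1)\ne0$. For
the other $\zeta$ we have $r(\zeta^\psi)\le s$. Now sum over $\eta$ and $\zeta$, using
\eqref{parity}.
\end{proof}

Since $\Sigma$ may be enlarged to contain the primes ramified in any given $D$, this proves
Theorem \ref{C}. The next result completes the proof of Theorem \ref{A}.

\begin{thm}\label{ss}
Let $\Sigma$ and $\K$ be as in the introduction. If $E$ has supersingular reduction at some
$v\mid p$ outside $\Sigma$, then every Euler system $\bc'$ for $\K$ is trivial.
\end{thm}

\begin{proof}
Fix $F\subset\K$, and choose $\psi_v\in H^1(k_v,\Zp(\delta))$ mapping the inertia group of $K_w$
onto $\Zp$. Apply Lemma \ref{first}, whose proof does not involve the reduction of $E$ at $p$,
with $F_0=F$ and all other components zero. The auxiliary Euler factors tend to non-zero-divisors
of $\Zp[\Gal(F/K)]$. So for a fixed $m$ and most $N$, the class $p^mc'_F$ is a norm from the
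compositum of $F$ with the field cut out by $\psi_N$. At each prime above $v$ it is therefore a
universal norm of local points in a ramified $\Zp$-extension. For supersingular curves these
universal norms vanish \cite{Sc,CG}. Thus every $c'_F$ is locally torsion above $v$.

Suppose that $c'_F$ has a nonzero component at some character. Take $D=F$, let $\eta$ be the
corresponding twist, and enlarge $\Sigma$ to contain $Q_F$ and all primes above $p$. The images of
the classes $c'_{FL}$ form an Euler system for $\eta$ in the new tower. Its classes are locally
torsion at $v$, and its class over $K$ is nontorsion. So $r(1)=1$ by Theorem \ref{main}(ii).

Choose a hyperplane $H$ in $H^1_f(k_v,\T_1)[1/p]$, stable under $J$ if $v$ splits. Then
$H^\perp/H$ is a hyperbolic plane. One of its two isotropic lines corresponds to $H^1_f$, and the
other to a Lagrangian subspace $H'$, again $J$-stable if $v$ splits. By global duality, the Selmer
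group with condition $H^\perp$ at $v$ maps onto one of the two lines. So replacing $H^1_f$ by $H'$
makes the Selmer rank even.

For characters trivial at $w$, define $U_v$ as in Definition \ref{loc}(a), using the preimage of
$H'$. Frames in setting (I) are trivial at $w$. Proposition \ref{complex}, the construction of $M$,
Proposition \ref{key} and the even case of Theorem \ref{generic} use only that $U_v$ satisfies
\eqref{lag}, has $H^2(U_v)=0$, and is $J$-stable when $v$ splits. So they apply to the new
condition, which our classes satisfy. As in Theorem \ref{main}(ii), we obtain a nonzero vector in
the kernel of a matrix with nonzero determinant. This is a contradiction.
\end{proof}

\section{Special cases}\label{sp}

In this section $\eta=1$, $\cO=\Zp$, and $r(1)$ is odd. Put $\Lambda:=\Zp[[\Gamma]]$.

\subsection{Rational points}

\begin{cor}\label{points}
Suppose that $\Sh(E/F)[p^\infty]$ is finite for every finite extension $F$ of $K$ in $\K$. Then
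there are points $y_F\in E(F)$, satisfying the norm relations, whose Kummer classes form the Euler
system $u\bc$ for some $u\in\Lambda^\times$.
\end{cor}

\begin{proof}
List the cyclic extensions $L_1,L_2,\dots$ of $K$ in $\K$. Let $e_n$ be the idempotent of the
faithful characters of $\Gal(L_n/K)$, and $V_n:=e_n(E(L_n)\otimes\Qp)$. If $e_nc_{L_n}\ne0$, then
$V_n$ is a line over the field $e_n\Qp[\Gal(L_n/K)]$. Choose $\lambda_n\in\Lambda$ whose
$e_j$-component is zero for $j<n$ and nonzero for $j=n$. The multiples of a nonzero vector of that
line by $1+p^n\lambda_n\Lambda$ form an open set, which meets the dense image of $e_nE(L_n)[1/p]$.
A convergent product of such factors gives $u\in\Lambda^\times$ such that every $ue_nc_{L_n}$ is the
image of some $y_n'\in e_nE(L_n)[1/p]$. The elements
$$
\sum_{L_n\subset F}[F:L_n]^{-1}\Bigl(\prod_{v\in Q_F\setminus Q_{L_n}}P_v\Bigr)y_n'\in E(F)[1/p]
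$$
satisfy the norm relations and agree with $uc_F$ in $E(F)\otimes\Qp$. Finally, $E(F)$ is the fiber
product of $E(F)[1/p]$ and $E(F)\otimes\Zp=\cS(F)$ over $E(F)\otimes\Qp$.
\end{proof}

\subsection{Inert primes with $p\mid a_v$}

\begin{prop}\label{notfree}
Suppose that $E(K)[p]=0$ and that some real place of $k$ becomes complex in $K$. Then the
$\Lambda$-module of Euler systems for $\K$ is not cyclic.
\end{prop}

\begin{proof}
Some element of $G_K$ acts on $T_pE$ as a scalar $\lambda\in1+p\Zp$ with $\lambda\ne1$. Choose a tame
prime $v$ whose Frobenius is close to the product of this element and a complex conjugation outside
$G_K$. Then $v$ is inert and $1\le\ord_p(q_v+1)\le\ord_p(a_v)$. The inertia group $I\subset\Gamma$ at
$v$ is nontrivial by Lemma \ref{cheb}, and its order divides $P_v=1-a_v+q_v$.

The groups $\cS(F)$ are torsion-free, and the norm relations show that the idempotent
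$e_I=|I|^{-1}\sum_{\sigma\in I}\sigma$ takes Euler systems to Euler systems. By Theorem
\ref{main}(iii), both $e_I\bc$ and $(1-e_I)\bc$ are nonzero. So the module of Euler systems is
decomposable, whereas a cyclic module over a local ring is not.
\end{proof}

\appendix

\section{Pfaffians of self-dual complexes}\label{app}

Let $R$ be a reduced local ring, finite and free over $\Zp$. For an alternating matrix $M$ of odd
size, let $\pf(M)$ be the vector whose $i$-th entry is $(-1)^{i-1}$ times the Pfaffian of $M$ with row
and column $i$ removed. For even size put $\pf(M):=0$, and let $M^\#$ be the matrix of polynomials
$\Pf(M)M^{-1}$. For $M$ and $M'$ of odd size we have the classical identities (cf.\ \cite{BE})
\begin{gather*}
M\pf(M)=0,\qquad\adj M=\pf(M)\pf(M)^t,\\
\pf(B^tMB)=\det(B)B^{-1}\pf(M),\\
\begin{pmatrix}M&0\\0&M'\end{pmatrix}^{\!\#}
=\pm\begin{pmatrix}0&\pf(M)\pf(M')^t\\-\pf(M')\pf(M)^t&0\end{pmatrix}.
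\end{gather*}

A complex $C$ is {\em square} if it has a {\em model}, that is, a quasi-isomorphism
$[R^s\xrightarrow{d}R^s]\to C$ from a complex in degrees $1$ and $2$. The model is {\em minimal} if $d$
vanishes modulo the maximal ideal. Every model is the sum of a minimal one and a contractible one, and
two minimal models differ by an isomorphism and a homotopy. So if $\det d=0$, the map
$H^2(C)\to H^1(C)$ induced by $\adj d$ is independent of the model, up to $R^\times$.

A {\em duality} between $C$ and $C'$ is a family of bilinear maps $C^n\times C'^{\,3-n}\to R$, with
$\pair{dx}y+(-1)^{|x|}\pair x{dy}=0$, that induces an isomorphism $C\cong\RHom(C',R)[-3]$. We call $C$
{\em self-dual} if it is given a duality with itself such that $\pair yx=-\pair xy$. A model of a
self-dual complex is {\em alternating} if the induced pairing between its two terms is perfect. In dual
bases its differential is then an alternating matrix $M$. Minimal models are alternating.

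\begin{lem}\label{indep}
Up to $R^\times$, the class $\pf(M)\in H^1(C)$ is independent of the alternating model. If the size is
even and $\Pf(M)=0$, the same holds for the map $H^2(C)\to H^1(C)$ induced by $M^\#$.
\end{lem}

\begin{proof}
An alternating model is the orthogonal sum of a minimal one and one with invertible matrix. Removing the
latter, or changing basis, alters both objects by a unit. It remains to compare homotopic minimal models
$j$ and $j+d\ell+\ell d$. In dual bases for $j$, the new pairing is $x^t\xi+(Mx)^tH\xi$, where $H$ is the
alternating form
$$
H(\xi,\xi')=\pair{\ell\xi}{j\xi'}-\pair{\ell\xi'}{j\xi}+\pair{\ell\xi}{d\ell\xi'}.
$$
So the new alternating matrix is $M(1-HM)=B^tMB$, with $B:=(1-HM)^{1/2}$. The binomial series converges
because $p$ is odd and the model is minimal. Now $B$ is the identity on $\ker M$, while $B^t$ and $1-MH$
induce the identity on $\operatorname{coker}M$. Hence both objects are multiplied by $\det B$.
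\end{proof}

We may therefore define $\cP(C):=R\pf(M)\subset H^1(C)$. Under base change, a generator maps to a
generator.

\begin{prop}\label{surgery}
Let $C$ and $C'$ be subcomplexes of a complex carrying a skew-symmetric bilinear form of degree $3$, and
put $C_0:=C\cap C'$ and $C_1:=C+C'$. Suppose that these four complexes are square, and that the form
restricts to dualities on $C\times C$, $C'\times C'$ and $C_0\times C_1$. Suppose also that
$C/C_0\cong[R^n\xrightarrow aR^n]$ in degrees $0$ and $1$, where $\det a$ is not a zero-divisor. Then
$\cP(C')=\det(a)\,\cP(C)$ in $H^1(C_1)$.
\end{prop}

\begin{proof}
The quotient $C_1/C'$ equals $C/C_0$, and $C_1/C=C'/C_0$ is dual to it. So all four inclusions become
quasi-isomorphisms after inverting $p$. In particular the sizes have the same parity, and we may assume
that they are odd. Let $c=\pf(M)$ and $c'=\pf(M')$ generate $\cP(C)$ and $\cP(C')$. Let $d$ be the
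differential of a minimal model of $C_0$. We compute $\adj d$ on $\xi\in H^2(C_0)$ in two ways.

First, the triangle $(C/C_0)[-1]\to C_0\to C$ gives a model of $C_0$ with differential
$\left(\begin{smallmatrix}-a&*\\0&M\end{smallmatrix}\right)$. Hence, for some unit $u$,
$$
(\adj d)\xi=u\det(a)\pair c\xi\,c\qquad\text{in $H^1(C)$}.
$$

Second, give $C\oplus C'$ the difference of the two forms. In the exact sequence
$$
0\to C_0\to C\oplus C'\to C_1\to0,
$$
the diagonal $C_0$ is isotropic and in duality with the quotient. Combining minimal models of $C_0$ and
$C_1$ therefore gives an alternating model of $C\oplus C'$, with matrix
$N=\left(\begin{smallmatrix}0&-d^t\\d&*\end{smallmatrix}\right)$. On the submodel belonging to $C_0$, the
map $N^\#$ is $\pm\adj d$. Another alternating model is the sum of minimal models of $C$ and $C'$. By
Lemma \ref{indep} and the last of the identities above, for some unit $u'$,
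$$
(\adj d)\xi=u'\pair c\xi\,c'\qquad\text{in $H^1(C')$}.
$$

Now consider each field factor of $R[1/p]$. Where $c\ne0$, the two formulas give $u'c'=u\det(a)c$. Where
$c=0$, the corank is not one, so $c'=0$ as well. Since $H^1(C_1)$ is torsion-free, $u'c'=u\det(a)c$ holds
there.
\end{proof}

\end{document}
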